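\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\rI}{\mathrm{I}}
\let\ol\overline
\let\wh\widehat
\let\wt\widetilde
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
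\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}

\title{Low degree functions on the bilinear forms scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fourier coefficients of a function of a matrix $X$ over a finite field are indexed by matrices, and the function has degree at most $d$ if they vanish in rank larger than $d$. On the discrete cube, functions of low degree are described by theorems of Nisan--Szegedy, Kindler--Safra and Dinur--Friedgut--Kindler--O'Donnell. A structure theorem was recently found for Grassmann graphs, but the case of matrices remained open. We prove that a bounded function of low degree with non-negligible variance has an influential row or column direction, with bounds independent of the size of the matrix. It follows that a bounded or Boolean function which is close to having low degree is close to a decision tree that asks for boundedly many products $Xv$ and $\phi X$. This holds in every degree and over every finite field. Exact computation by such a tree is already impossible in degree two. As an application, quantum algorithms making boundedly many matrix--vector queries can be simulated on most inputs with boundedly many classical ones.
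\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s:intro}

Let $\bF$ be a field with $q$ elements and characteristic $p$, let $V$ and $W$ be finite dimensional $\bF$-vector spaces, and let $\fX=\Hom(V,W)$. The characters of the additive group $\fX$ are indexed by the maps $A \in \Hom(W,V)$, and the rank of $A$ serves as a notion of degree. With this structure, $\fX$ is known as the \defn{bilinear forms scheme}. Analysis on $\fX$ has received much attention in recent years, largely because of its role in the 2-to-2 games theorem; see \cite{BKS, EKL, EvKL, KMS}. This paper describes the bounded functions of low degree on $\fX$, and in particular the Boolean ones, up to a small error.

\subsection{The influence theorem}

Fix a non-trivial additive character $\psi$ of $\bF$. Every $f \colon \fX \to \bC$ has an expansion
\begin{displaymath}
f = \sum_{A \in \Hom(W,V)} \wh{f}(A) \chi_A, \qquad \chi_A(X) = \psi(\tr(AX)).
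\end{displaymath}
We write $f^{=d}$, $f^{\le d}$ and $f^{>d}$ for the parts of this sum in which $A$ has rank $d$, at most $d$, and more than $d$. We say that $f$ has \defn{degree at most $d$} if $f=f^{\le d}$, and is \defn{homogeneous of degree $d$} if $f=f^{=d}$. A \defn{direction} is a non-zero vector $v \in V$ (a column direction) or a non-zero functional $\phi \in W^*$ (a row direction). The \defn{influences} of these directions are
\begin{displaymath}
\Inf_v(f) = \sum_{v \in \im A} |\wh{f}(A)|^2, \qquad
\Inf_{\phi}(f) = \sum_{\phi \in \im A^t} |\wh{f}(A)|^2,
\end{displaymath}
and $\Inf(f)$ denotes the largest influence of any direction. Norms and variances are taken with respect to the uniform probability measure. Our central result is the following (it is proved in \S \ref{s:influence}):

\begin{theorem} \label{thm:influence}
Given $q$, $d$ and $\epsilon>0$, there is $\tau>0$ with the following property. For all $V$ and $W$, if $f \colon \fX \to [-1,1]$ satisfies $\|f^{>d}\|_2^2 \le \tau$ and $\Var(f) \ge \epsilon$, then $\Inf(f) \ge \tau$.
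\end{theorem}

The corresponding statement for the cube is due to Dinur, Friedgut, Kindler and O'Donnell \cite{DFKO}. To our knowledge, Theorem~\ref{thm:influence} is new for bounded functions even when $f$ has degree one. Our proof uses compactness, and does not supply an explicit value of $\tau$.

\begin{remark} \label{rmk:kernel}
On the cube, a function of low degree with small influences is distributed like a polynomial in Gaussian variables. This is false on $\fX$. Take $V=W=\bF^n$, and let $f(X)=\#\ker X$. Then $\wh{f}(A)$ equals $(q-1)q^{-n}$ if $A$ has rank one, and vanishes in higher rank. As $n \to \infty$, the variance of $f$ tends to $q-1$ and $\Inf(f)$ tends to~0, yet every value of $f$ is a power of $q$. Most of our work goes into showing that a \emph{bounded} function has no component that behaves in this way.
\end{remark}

\subsection{Decision trees}

A \defn{query} to $X \in \fX$ reveals $Xv$ for one column direction $v$, or $\phi X$ for one row direction $\phi$. This is the matrix--vector model of \cite{SWYZ}. A \defn{decision tree of depth $D$} makes at most $D$ queries, each chosen in light of the previous answers, and then outputs a number. The function it computes has degree at most $D$. We prove an approximate converse.

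\begin{theorem} \label{thm:tree}
Given $q$, $d$ and $\epsilon>0$, there are $D$ and $\delta>0$ with the following property. For all $V$ and $W$, if $f \colon \fX \to [-1,1]$ satisfies $\|f^{>d}\|_2^2 \le \delta$, then there is a decision tree $g$ of depth $D$ with $\|f-g\|_2^2 \le \epsilon$. If $f$ takes values in $\{0,1\}$ then so can $g$, and in that case $f$ and $g$ differ on at most an $\epsilon$ fraction of $\fX$.
\end{theorem}

For Boolean functions, this is the analog for $\fX$ of the theorems of Nisan--Szegedy \cite{NS} and Kindler--Safra \cite{KS}. It differs from them in that $D$ depends on $\epsilon$. That dependence is unavoidable: there are Boolean functions of degree two whose exact computation requires arbitrarily many queries (Proposition~\ref{prop:exact}). We also deduce a classical simulation theorem for quantum matrix--vector algorithms (Corollary~\ref{cor:quantum}).

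\subsection{Motivation} \label{ss:motivation}

Boolean functions of low degree are now understood on many highly symmetric domains, but the $q$-analogs of the cube have been slow to follow. Our aim was to settle this structure problem for bilinear forms. We know of no earlier structure theorem on $\fX$ in degree two or more. The following works are the closest to ours.
\begin{itemize}
\item Filmus and Ihringer \cite{FI1} studied Boolean functions of degree one on the classical association schemes, including $\fX$. For Grassmann graphs of large dimension, these functions were classified by Ihringer \cite{Ihringer}, and Filmus, Li and Minzer \cite{FLM} proved a stability theorem when $q=2$.
\item Filmus and Ihringer \cite{FI2} recently described the Boolean functions of any fixed degree on large Grassmann graphs. Their first step, which rests on the density Hales--Jewett theorem, shows that such a function is nearly constant. They point out that this step fails for bilinear forms. Indeed, any function of $Xv$ has degree one.
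\item Dafni, Filmus, Lifshitz, Lindzey and Vinyals \cite{DFLLV} related degree to decision tree depth on the symmetric group and other domains. A description resembling decision trees was conjectured for Grassmann graphs in \cite{DDIM}, and a counterexample of degree two is given in \cite{FLM}. The function in Proposition~\ref{prop:exact} is modeled on that example.
\item Ellis, Kindler and Lifshitz \cite{EKL} proved a hypercontractive inequality on $\fX$, which was refined in \cite{EvKL}. Our influences are the squared norms of their first order Laplacians. Those inequalities bound moments from above, whereas we need bounds from below.
\end{itemize}

To prove Theorem~\ref{thm:influence}, we show that if $g$ is bounded and homogeneous with small influences, then the top degree part of $g^k$ has squared norm at least about $k!\,\|g\|_2^{2k}$. This is impossible unless $\|g\|_2$ is small. The top degree part of a product is a sum indexed by idempotent matrices, so its squared norm is a sum indexed by pairs of idempotents. Commuting pairs contribute non-negative terms, as in Bombieri's inequality for products of polynomials \cite{Reznick}. The difficulty lies in showing that non-commuting pairs contribute nothing in the limit. For this we borrow two tools from elsewhere. One is the expansion of a state in Weyl operators, as it is used in quantum information theory \cite{BGJ, GNW}. The other is the use of iterated weak limits to produce positive operators, familiar from ergodic Ramsey theory \cite{BFM}.

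The paper is arranged as follows. In \S \ref{s:prelim} we collect elementary facts about $\fX$ and about Hilbert spaces. In \S \ref{s:mixing} we introduce mixing vectors, show that bounded functions give rise to them, and use them to control non-commuting idempotents. Theorem~\ref{thm:influence} is proved in \S \ref{s:influence}. Theorem~\ref{thm:tree} and its complements are proved in \S \ref{s:trees}.

\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[ $\bF$ ] The ground field, of order $q$ and characteristic $p$
\item[ $\fX$ ] The space $\Hom(V,W)$
\item[ $\Inf(f)$ ] The largest influence of a direction on $f$
\item[ $G(r)$ ] The order of $\GL_r(\bF)$
\item[ $M(E)$ ] The space $\Hom(E,V) \oplus \Hom(W,E)$
\item[ $\cH(E)$ ] The Hilbert space $\ell^2(M(E))$, with counting measure
\item[ $\wt{g}$ ] The lift of a homogeneous function $g$ to $\cH(E)$
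\item[ $T_P$ ] The Weyl operator with label $P \in \Lambda(E)$
\item[ $c_{\xi}(P)$ ] The coefficient $\langle T_P \xi, \xi \rangle$
\end{description}

\section{Preliminaries} \label{s:prelim}

\subsection{The rank filtration}

Since rank is subadditive, so is the degree of a product. Since $A$ and $-A$ have equal rank, the homogeneous parts of a real function are real. Transposition identifies $\fX$ with $\Hom(W^*,V^*)$, preserves degree, and exchanges the two kinds of direction. We can therefore often treat column directions only.

The next lemma is standard; compare \cite[Corollary~2.8]{FI2}.

\begin{lemma} \label{lem:levels}
If $f$ has degree at most $d$ then $\|f^{=j}\|_{\infty} \le C \|f\|_{\infty}$ for all $j$, where $C$ depends only on $q$ and $d$.
\end{lemma}

\begin{proof}
Let $(\mathcal{A}f)(X)$ be the average of $f(X+w\lambda)$ over all $w \in W$ and $\lambda \in V^*$. The operator $\mathcal{A}$ does not increase the sup norm. It multiplies $\chi_A$ by the average of $\psi(\lambda A w)$, which is $\bP(Aw=0)=q^{-\rk A}$. Thus for $j \le d$ we have
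\begin{displaymath}
f^{=j} = \prod_{0 \le i \le d,\ i \ne j} \frac{\mathcal{A}-q^{-i}}{q^{-j}-q^{-i}} \, f,
\end{displaymath}
and the bound follows.
\end{proof}

\subsection{Cells} \label{ss:cells}

Let $U \subset V$ and $\Phi \subset W^*$ be subspaces, and put $\ol{V}=V/U$ and $\ol{W}=\Phi^{\perp} \subset W$. We regard $\Hom(\ol{V},\ol{W})$ as a subgroup of $\fX$, and call its cosets the \defn{cells of type $(U,\Phi)$}. The \defn{order} of such a cell is $\dim U+\dim \Phi$. The inputs reaching a given node of a decision tree form a cell, whose order is at most the depth of the node. We identify the node with this cell.

A map $A \colon W \to V$ induces a map $\ol{A} \colon \ol{W} \to \ol{V}$. If $\ol{A}=0$ then $\rk A \le \dim U+\dim \Phi$. It follows that the degree of the indicator function of a cell is at most its order. This is why a tree of depth $D$ has degree at most $D$.

Let $C$ be a cell containing $X_0$. Define $f_C$ on $\Hom(\ol{V},\ol{W})$ by $f_C(Y)=f(X_0+Y)$. Then
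\begin{equation} \label{eq:restrict}
\wh{f_C}(B) = \sum_{\ol{A}=B} \wh{f}(A) \chi_A(X_0).
\end{equation}
In particular, restriction does not increase degree. The influences, norms and variance of $f_C$ do not depend on the choice of $X_0$, and each direction for $f_C$ can be queried by a single query to $X$. Put $\rI(f)=\sum_A \rk(A) |\wh{f}(A)|^2$.

\begin{lemma} \label{lem:query}
Query a uniformly random $X$ in a direction $v$, and let $C$ be the resulting cell. Then $\bE\, \rI(f_C)=\rI(f)-\Inf_v(f)$. The same holds for row directions.
\end{lemma}

\begin{proof}
We may take $X_0$ in \eqref{eq:restrict} to be uniform in $\fX$. Then $\bE |\wh{f_C}(B)|^2=\sum_{\ol{A}=B} |\wh{f}(A)|^2$. The rank of $\ol{A}$ is $\rk A-1$ if $v \in \im A$, and is $\rk A$ otherwise.
\end{proof}

\subsection{Weyl operators} \label{ss:weyl}

Let $M$ be a finite abelian group. For $z \in M$ and a character $\theta$ of $M$, the \defn{Weyl operator} $T_{z,\theta}$ is the unitary operator on $\ell^2(M)$ given by
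\begin{displaymath}
(T_{z,\theta}\, \xi)(m) = \theta(m)\, \xi(m+z).
\end{displaymath}
We have $T_{z,\theta} T_{z',\theta'}=\theta'(z) T_{z+z',\theta\theta'}$. These $|M|^2$ operators are orthogonal for the trace inner product, and each has squared norm $|M|$. Hence every self-adjoint operator $\rho$ satisfies
\begin{equation} \label{eq:purity}
\tr(\rho^2) = \frac{1}{|M|} \sum_{z,\theta} |\tr(\rho T_{z,\theta})|^2.
\end{equation}
Also, by Parseval's identity, for each $z$ we have
\begin{equation} \label{eq:bell}
\frac{1}{|M|} \sum_{\theta} |\langle T_{z,\theta}\, \xi, \xi \rangle|^2 = \sum_{m} |\xi(m+z)|^2 |\xi(m)|^2.
\end{equation}

\subsection{Reduced operators} \label{ss:reduced}

Let $\zeta$ be a vector in a tensor product $\cH_1 \otimes \cH_2$ of finite dimensional Hilbert spaces. Its \defn{reduced operator} on $\cH_2$ is the positive operator $\rho$ such that $\tr(\rho T)=\langle (1 \otimes T)\zeta, \zeta \rangle$ for all operators $T$ on $\cH_2$; there is a similar one on $\cH_1$. Write $\zeta=\sum_i \sigma_i \xi_i \otimes \eta_i$, with $(\xi_i)$ and $(\eta_i)$ orthonormal and $\sigma_i>0$. The non-zero eigenvalues of either reduced operator are the $\sigma_i^2$. Consequently, for all $\xi \in \cH_1$, $\eta \in \cH_2$ and $k \ge 1$, we have
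\begin{equation} \label{eq:schmidt}
|\langle \zeta, \xi \otimes \eta \rangle| \le \tr(\rho^k)^{1/2k}\, \|\xi\| \|\eta\|.
\end{equation}
Moreover, if $c$ cyclically permutes the $k$ copies of $\cH_1$ in $(\cH_1 \otimes \cH_2)^{\otimes k}$ and leaves the copies of $\cH_2$ in place, then
\begin{equation} \label{eq:cycle}
\langle c\, \zeta^{\otimes k}, \zeta^{\otimes k} \rangle = \sum_i \sigma_i^{2k} = \tr(\rho^k).
\end{equation}

\section{Mixing vectors} \label{s:mixing}

\subsection{Overview}

A map $W \to V$ of rank $d$ factors through a $d$-dimensional space $E$. A homogeneous function thus determines a vector in a Hilbert space $\cH(E)$, and each decomposition of $E$ as a direct sum gives a decomposition of $\cH(E)$ as a tensor product. In this section we compare the tensor decompositions attached to two non-commuting idempotents. The outcome is Proposition~\ref{prop:key}, on which the proof of Theorem~\ref{thm:influence} rests.

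We work asymptotically. The spaces $V$ and $W$ depend on a parameter $n$, as do all functions, vectors and measures attached to them, and limits are taken as $n \to \infty$. We usually suppress $n$. The field $\bF$, the degrees, the auxiliary spaces $E$ and $F$, and linear maps between auxiliary spaces are independent of $n$. ``Bounded'' means bounded uniformly in $n$.

\subsection{Lifts}

For a finite dimensional $\bF$-vector space $E$, put
\begin{displaymath}
M(E) = \Hom(E,V) \oplus \Hom(W,E), \qquad \cH(E)=\ell^2(M(E)).
\end{displaymath}
A pair $(x,y) \in M(E)$ is \defn{non-degenerate} if $x$ is injective and $y$ is surjective, that is, if $xy$ has rank $\dim E$. Each map of this rank comes from exactly $G(\dim E)$ pairs, which form a single orbit under $(x,y) \mapsto (x\gamma, \gamma^{-1}y)$ for $\gamma \in \GL(E)$. We define a unitary operator $U_{\gamma}$ on $\cH(E)$ by $(U_{\gamma}\xi)(x,y)=\xi(x\gamma,\gamma^{-1}y)$.

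Suppose $E=E_1 \oplus E_2$, with inclusions $\iota_k$ and projections $\pi_k$. The maps $(x,y) \mapsto (x\iota_k,\pi_k y)$ identify $M(E)$ with $M(E_1) \oplus M(E_2)$, and thus $\cH(E)$ with $\cH(E_1) \otimes \cH(E_2)$.

Let $g$ be homogeneous of degree $d=\dim E$. Its \defn{lift} is the vector $\wt{g} \in \cH(E)$ given by
\begin{displaymath}
\wt{g}(x,y) = G(d)^{-1/2}\, \wh{g}(xy).
\end{displaymath}
It is supported on non-degenerate pairs, and $\|\wt{g}\|=\|g\|_2$. We say that $g$ is \defn{diffuse} if $\|g\|_2$ is bounded and $\Inf(g) \to 0$.

A measure $\mu$ on $M(E)$ is \defn{spread} if its total mass is bounded, and
\begin{displaymath}
\max_{0 \ne u \in E,\ v \in V} \mu(xu=v) \to 0, \qquad
\max_{0 \ne u \in E^*,\ \phi \in W^*} \mu(uy=\phi) \to 0.
\end{displaymath}
A vector $\xi \in \cH(E)$ is \defn{spread} if the measure $|\xi|^2$ is.

\begin{lemma} \label{lem:spread}
We have the following:
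\begin{enumerate}[(a)]
\item A homogeneous function is diffuse if and only if its lift is spread.
\item Sums and tensor products of spread vectors are spread.
\item The restriction of a spread vector to the degenerate pairs has norm tending to~0.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, we consider only the conditions on $x$.

(a) The set $\{xu=0\}$ has $|\wt{g}|^2$-mass zero when $u \ne 0$. For $v \ne 0$, the influence $\Inf_v(g)$ is the mass of the union of the sets $\{xu=v\}$, and there are $q^d-1$ non-zero vectors $u$.

(b) The case of sums follows from $|\xi+\eta|^2 \le 2|\xi|^2+2|\eta|^2$. For tensor products, let $u=(u_1,u_2)$ with, say, $u_1 \ne 0$. Once the second factor is fixed, the condition $xu=v$ prescribes $x_1u_1$.

(c) A non-injective $x$ satisfies $xu=0$ for one of finitely many non-zero $u$.
\end{proof}

\subsection{Labels}

The Weyl operators on $\cH(E)$ are indexed by the space $\Lambda(E)$ of \defn{labels} $P=(a,w,b,\lambda)$, where
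\begin{displaymath}
a \colon E \to V, \qquad w \colon E \to W, \qquad b \colon W \to E, \qquad \lambda \colon V \to E
\end{displaymath}
are linear maps. Explicitly,
\begin{displaymath}
(T_P \xi)(x,y) = \psi(\tr(\lambda x)+\tr(yw))\, \xi(x+a,y+b).
\end{displaymath}
We call $(a,b) \in M(E)$ the \defn{shift} of $P$, and put $c_{\xi}(P)=\langle T_P \xi,\xi \rangle$. We have
\begin{equation} \label{eq:cocycle}
T_P T_{P'} = \omega(P,P')\, T_{P+P'}, \qquad \omega(P,P')=\psi(\tr(\lambda' a)+\tr(bw')).
\end{equation}
The pairing $\omega$ is bimultiplicative, and its values are $p$th roots of unity.

Given $P \in \Lambda(F)$ and linear maps $s \colon E \to F$ and $t \colon F \to E$, define
\begin{displaymath}
P^{s,t} = (as, ws, tb, t\lambda) \in \Lambda(E).
\end{displaymath}
Thus $(P^{s,t})^{s',t'}=P^{ss',t't}$. Substituting in the definitions gives, for $P \in \Lambda(E)$,
\begin{equation} \label{eq:transport}
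U_{\gamma}^{-1} T_P U_{\gamma} = T_{P^{\gamma,\gamma^{-1}}}, \qquad
T_P = T_{P^{\iota_1,\pi_1}} \otimes T_{P^{\iota_2,\pi_2}},
\end{equation}
where $\gamma \in \GL(E)$ in the first formula and $E=E_1 \oplus E_2$ in the second.

We say that a measure on $\Lambda(F)$ is \defn{spread} if its push-forward to $M(F)$ under the shift is spread. A vector $\xi \in \cH(E)$ of bounded norm is \defn{mixing} if
\begin{displaymath}
\sum_{P \in \Lambda(F)} \mu(P)\, |c_{\xi}(P^{s,t})|^2 \to 0
\end{displaymath}
for every space $F$, every spread measure $\mu$ on $\Lambda(F)$, and all $s \colon E \to F$ and $t \colon F \to E$ that are not both zero. The second formula in \eqref{eq:transport} shows that a tensor product of mixing vectors is mixing, since $(s,t)$ has a non-zero component on at least one factor.

\subsection{Bounded functions are mixing}

The sup norm of a function controls certain sums of Weyl coefficients of its lift. We call a label $Q=(a,w,b,\lambda) \in \Lambda(F)$ \defn{admissible} if its shift is non-degenerate, $bw=0$, and $\lambda a=0$.

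\begin{lemma} \label{lem:cell}
Let $g$ be homogeneous of degree $d=\dim E$, and let $Q \in \Lambda(F)$ be admissible. Then
\begin{displaymath}
\sum_{s,t} c_{\wt{g}}(Q^{s,t}) \le \|g\|_{\infty}^2 + 2q^{(2d+1)\dim F} \Inf(g),
\end{displaymath}
where the sum, which is real, is over all $s \colon E \to F$ and $t \colon F \to E$.
\end{lemma}

\begin{proof}
Let $a^+$ be a left inverse of $a$, let $b^+$ be a right inverse of $b$, and put $X_0=wa^+ + b^+\lambda$. Admissibility gives $X_0a=w$ and $bX_0=\lambda$. Replacing $g(X)$ by $g(X_0+X)$ preserves the sup norm and all influences, and multiplies $\wt{g}$ by the function $\Delta(x,y)=\psi(\tr(yX_0x))$. As $bX_0a=0$, we have
\begin{displaymath}
\Delta(x+as,y+tb) = \Delta(x,y)\, \psi(\tr(t\lambda x)+\tr(yws)).
\end{displaymath}
So $T_{Q^{s,t}}$ is conjugate under $\Delta$ to the pure translation by $(as,tb)$. We may therefore assume that $w=0$ and $\lambda=0$.

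The pairs $(as,tb)$ are distinct, and form a subgroup $S \subset M(E)$ of order $q^{2d\dim F}$. The sum in question is now
\begin{equation} \label{eq:cosets}
\sum_{Z \in M(E)/S} \Big| \sum_{m \in Z} \wt{g}(m) \Big|^2.
\end{equation}
Put $\ol{V}=V/\im a$ and $\ol{W}=\ker b$, so that $M(E)/S=\Hom(E,\ol{V}) \oplus \Hom(\ol{W},E)$. Let $\ol{g}$ be the restriction of $g$ to $\Hom(\ol{V},\ol{W})$.

Suppose that $Z=(\ol{x},\ol{y})$ is non-degenerate. Every $A$ of rank $d$ with $\ol{A}=\ol{x}\,\ol{y}$ is then equal to $xy$ for exactly one $(x,y) \in Z$. Indeed, any factorization of $A$ through $E$ induces a factorization of $\ol{A}$, and a unique element of $\GL(E)$ carries the latter to $(\ol{x},\ol{y})$. By \eqref{eq:restrict}, the inner sum in \eqref{eq:cosets} is thus the value at $Z$ of the lift of $\ol{g}^{=d}$. The non-degenerate cosets therefore contribute $\|\ol{g}^{=d}\|_2^2$, which is at most $\|g\|_{\infty}^2$.

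If a non-degenerate pair $(x,y)$ lies in a degenerate coset, then either $\im(xy)$ contains a non-zero vector of $\im a$, or $\im(xy)^t$ contains a non-zero vector of $\im b^t$. Such pairs have $|\wt{g}|^2$-mass at most $2q^{\dim F}\Inf(g)$. By Cauchy--Schwarz, the degenerate cosets contribute at most $|S|$ times this amount.
\end{proof}

\begin{proposition} \label{prop:mixing}
Let $g$ be homogeneous and diffuse, and suppose that $\|g\|_{\infty} \le C$ for a constant $C$. Then $\wt{g}$ is mixing.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, there are a space $F$, a spread measure $\mu$ on $\Lambda(F)$, a pair $(s_0,t_0) \ne (0,0)$ and a number $\delta>0$ such that the set
\begin{displaymath}
\Omega = \{ P \in \Lambda(F) : |c_{\wt{g}}(P^{s_0,t_0})| \ge \delta \}
\end{displaymath}
has measure at least $\delta$ for every $n$. We proceed in four steps.

\textit{Step 1: independent labels.}
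Call labels $P_i=(a_i,w_i,b_i,\lambda_i)$, for $1 \le i \le N$, \defn{independent} if $(a_1,\ldots,a_N) \colon F^N \to V$ is injective and $(b_1,\ldots,b_N) \colon W \to F^N$ is surjective. If $P_1,\ldots,P_{N-1}$ are independent, then the labels $P_N$ that destroy independence satisfy one of at most $2q^{N \dim F}$ conditions of the form $a_Nu=v$ or $ub_N=\phi$, with $u \ne 0$. For fixed $N$, these labels have measure tending to~0. We can thus choose independent labels $P_1,\ldots,P_{N(n)} \in \Omega$, where $N(n) \to \infty$.

\textit{Step 2: passage to a limit.}
Fix a non-principal ultrafilter on the set of indices $n$, and let $\cH$ be the corresponding Hilbert space ultraproduct of the spaces $\cH(E)$. Let $\xi \in \cH$ be the class of $\wt{g}$. For every $i \ge 1$ and every pair $(s,t)$, the operators $T_{P_i^{s,t}}$ define a unitary operator $T_i(s,t)$ on $\cH$, and we have $|\langle T_i(s_0,t_0)\xi,\xi \rangle| \ge \delta$.

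The products $b_iw_j$ and $\lambda_ia_j$ lie in the finite set $\End(F)$, so for fixed $i$ and $j$ they take constant values for almost all $n$. By Ramsey's theorem, after discarding some indices $i$ and renumbering the rest, we may assume that these values depend only on whether $i<j$, $i=j$ or $i>j$.

\textit{Step 3: alternating sums.}
Fix $K \ge 1$ and indices
\begin{displaymath}
i_{1,1}<\cdots<i_{1,2p}<i_{2,1}<\cdots<i_{2,2p}<\cdots<i_{K,2p}.
\end{displaymath}
The assertions about labels in this step hold for almost all $n$. Put
\begin{displaymath}
Q_k = \sum_{j=1}^{2p} (-1)^j P_{i_{k,j}} = (a'_k,w'_k,b'_k,\lambda'_k).
\end{displaymath}
We have
\begin{equation} \label{eq:signs}
\sum_{j=1}^{2p} (-1)^j=0, \qquad \sum_{1 \le j<j' \le 2p} (-1)^{j+j'}=-p.
\end{equation}
By Step~2, the first identity gives $b'_kw'_l=0$ for $k \ne l$. The second shows that $b'_kw'_k$ is a multiple of $p$, and hence also zero. In the same way, $\lambda'_ka'_l=0$ for all $k$ and $l$. Together with independence, this shows that $Q=(Q_1,\ldots,Q_K)$ is an admissible label in $\Lambda(F^K)$. By \eqref{eq:cocycle}, it also shows that the operators $T_{Q_k^{s,t}}$, for all $k$, $s$ and $t$, commute with one another, and that multiplying them adds their labels.

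Fix $k$ and $(s,t)$, and abbreviate $R_j=P_{i_{k,j}}^{s,t}$. By Step~2, the number $\omega(R_j,R_{j'})$ takes a single value $\omega_<$ for $j<j'$ and a single value $\omega_=$ for $j=j'$. Since $T_R^*=\omega(R,R)T_{-R}$, formulas \eqref{eq:cocycle} and \eqref{eq:signs} yield
\begin{displaymath}
T_{R_1}^* T_{R_2} \cdots T_{R_{2p-1}}^* T_{R_{2p}} = \omega_=^p\, \omega_<^{-p}\, T_{Q_k^{s,t}} = T_{Q_k^{s,t}}.
\end{displaymath}
Thus $T_{Q_k^{s,t}}$ induces on $\cH$ the operator
\begin{displaymath}
\Pi_k(s,t) = T_{i_{k,1}}(s,t)^*\, T_{i_{k,2}}(s,t) \cdots T_{i_{k,2p-1}}(s,t)^*\, T_{i_{k,2p}}(s,t).
\end{displaymath}
Now apply Lemma~\ref{lem:cell} to $Q$. Since $\Inf(g) \to 0$, we obtain
\begin{equation} \label{eq:bounded}
\sum_{(s_1,t_1),\ldots,(s_K,t_K)} \langle \Pi_1(s_1,t_1) \cdots \Pi_K(s_K,t_K)\xi, \xi \rangle \le C^2.
\end{equation}

\textit{Step 4: positivity.}
Let $L(s,t)$ be the limit of $T_i(s,t)$ in the weak operator topology, along a non-principal ultrafilter on the indices $i$. Put $H(s,t)=(L(s,t)^*L(s,t))^p$, which is a positive operator. Let the indices $i_{k,j}$ tend to infinity along this ultrafilter one at a time, beginning with the largest. Adjoints are weakly continuous and multiplication is weakly continuous in each variable, so \eqref{eq:bounded} becomes
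\begin{equation} \label{eq:bounded2}
\sum_{(s_1,t_1),\ldots,(s_K,t_K)} \langle H(s_1,t_1) \cdots H(s_K,t_K)\xi, \xi \rangle \le C^2.
\end{equation}
Recall that $\Pi_1(s,t)$ commutes with $\Pi_2(s',t')$. Commutants are weakly closed, so taking limits first in the second block of indices and then in the first shows that $H(s,t)$ commutes with $H(s',t')$. A product of commuting positive operators is positive, and so each term of \eqref{eq:bounded2} is non-negative.

Keep only the $K$ terms in which one pair is $(s_0,t_0)$ and the others are $(0,0)$. As $H(0,0)=1$, we find $K \langle H(s_0,t_0)\xi,\xi \rangle \le C^2$. This holds for every $K$, and so $H(s_0,t_0)\xi=0$. It follows that $L(s_0,t_0)\xi=0$, contradicting $|\langle L(s_0,t_0)\xi,\xi \rangle| \ge \delta$.
\end{proof}

\subsection{The key result}

In this subsection $E=E_1 \oplus E_2$, the vector $\xi \in \cH(E_1)$ is mixing, and the vector $\eta \in \cH(E_2)$ is spread. For $\gamma \in \End(E)$ we put $\gamma_{ij}=\pi_i \gamma \iota_j$. We first treat automorphisms whose diagonal blocks are invertible.

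\begin{lemma} \label{lem:block}
Let $\gamma \in \GL(E)$ and put $\gamma'=\gamma^{-1}$. Suppose that $\gamma_{22}$ and $\gamma'_{22}$ are invertible, and that $\gamma$ is not block diagonal. Then $\langle U_{\gamma}(\xi \otimes \eta), \xi \otimes \eta \rangle \to 0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the reduced operator of $U_{\gamma}(\xi \otimes \eta)$ on $\cH(E_2)$. By \eqref{eq:schmidt}, it is enough to show that $\tr(\rho^2) \to 0$. For $P \in \Lambda(E_2)$ we have $1 \otimes T_P=T_{P^{\pi_2,\iota_2}}$, and so \eqref{eq:transport} gives
\begin{displaymath}
\tr(\rho T_P) = c_{\xi}(P^{\gamma_{21},\gamma'_{12}})\, c_{\eta}(P^{\gamma_{22},\gamma'_{22}}).
\end{displaymath}
The map $P \mapsto P^{\gamma_{22},\gamma'_{22}}$ permutes $\Lambda(E_2)$. Making this change of variables in \eqref{eq:purity}, we find
\begin{displaymath}
\tr(\rho^2) = \sum_{P \in \Lambda(E_2)} \mu(P)\, |c_{\xi}(P^{s,t})|^2, \qquad \mu(P)=\frac{|c_{\eta}(P)|^2}{|M(E_2)|},
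\end{displaymath}
where $s=\gamma_{22}^{-1}\gamma_{21}$ and $t=\gamma'_{12}(\gamma'_{22})^{-1}$. If $s=0$ then $\gamma$ preserves $E_1$, and if $t=0$ then it preserves $E_2$. So $s$ and $t$ are not both zero.

By \eqref{eq:bell}, the push-forward of $\mu$ under the shift is the convolution of the measure $|\eta|^2$ with its reflection in the origin. Since $|\eta|^2$ is spread, so is $\mu$. The sum therefore tends to~0, because $\xi$ is mixing.
\end{proof}

We now remove the hypothesis on diagonal blocks by taking $p$ copies of everything. Let $e=\iota_1\pi_1$.

\begin{proposition} \label{prop:key}
Let $e' \in \End(E)$ be an idempotent that does not commute with $e$, and put $E_1'=\im e'$ and $E_2'=\ker e'$. If $\xi' \in \cH(E_1')$ and $\eta' \in \cH(E_2')$ have bounded norms, then
\begin{displaymath}
\langle \xi \otimes \eta, \xi' \otimes \eta' \rangle \to 0,
\end{displaymath}
where both tensor products are regarded as vectors in $\cH(E)$.
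\end{proposition}

\begin{proof}
Put $\zeta=\xi \otimes \eta$, and let $\rho$ be its reduced operator for the decomposition $\cH(E)=\cH(E_1') \otimes \cH(E_2')$. By \eqref{eq:schmidt}, it is enough to show that $\tr(\rho^p) \to 0$.

Let $\sigma$ be the cyclic shift of $\bF^p$, and consider the automorphism
\begin{displaymath}
\gamma = e' \otimes \sigma + (1-e') \otimes 1
\end{displaymath}
of $E^p=E \otimes \bF^p$. It cyclically permutes the copies of $E_1'$ and fixes the copies of $E_2'$. Thus $U_{\gamma}$ acts in the same manner on the tensor factors of $\cH(E^p)=\cH(E)^{\otimes p}$, and \eqref{eq:cycle} gives
\begin{displaymath}
\tr(\rho^p) = \langle U_{\gamma}(\xi^{\otimes p} \otimes \eta^{\otimes p}), \xi^{\otimes p} \otimes \eta^{\otimes p} \rangle,
\end{displaymath}
where we now use the decomposition $E^p=E_1^p \oplus E_2^p$. The vector $\xi^{\otimes p}$ is mixing and $\eta^{\otimes p}$ is spread.

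We have $\gamma^{\pm 1}=1+e' \otimes (\sigma^{\pm 1}-1)$, and $\sigma^{\pm 1}-1$ is nilpotent since $\bF$ has characteristic $p$. The diagonal blocks $1+e'_{22} \otimes (\sigma^{\pm 1}-1)$ are therefore invertible. Finally, $\gamma$ is not block diagonal, since $\sigma \ne 1$ and $e'$ does not commute with $e$. Lemma~\ref{lem:block} applies, and completes the proof.
\end{proof}

\section{The influence theorem} \label{s:influence}

We now prove Theorem~\ref{thm:influence}. The asymptotic conventions of \S \ref{s:mixing} remain in force.

\subsection{The main case}

The heart of the theorem is the case of exact degree.

\begin{theorem} \label{thm:exact}
Let $f$ be a real function of degree at most $d$. If $\|f\|_{\infty}$ is bounded and $\Inf(f) \to 0$, then $\Var(f) \to 0$.
\end{theorem}

We prove this in \S \ref{ss:proof-exact}, after establishing an inequality for products. The general case is reduced to it in \S \ref{ss:proof-general}.

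\subsection{Products}

For homogeneous functions $g$ and $h$ of degrees $d$ and $d'$, put $g \star h=(gh)^{=d+d'}$.

\begin{proposition} \label{prop:product}
Let $g$ and $h$ be homogeneous and diffuse, of degrees $d$ and $d'$ with $1 \le d \le d'$. Suppose that $\|g\|_{\infty}$ is bounded. Then $g \star h$ is diffuse, and
\begin{displaymath}
\|g \star h\|_2^2 \ge \|g\|_2^2\, \|h\|_2^2 + \|(\ol{g}h)^{=d'-d}\|_2^2 - o(1).
\end{displaymath}
\end{proposition}

\begin{proof}
Let $E$ have dimension $d+d'$. For an idempotent $e \in \End(E)$ of rank $d$, define $\zeta_e \in \cH(E)$ by
\begin{displaymath}
\zeta_e(x,y) = \wh{g}(xey)\, \wh{h}(x(1-e)y).
\end{displaymath}
With respect to $E=\im e \oplus \ker e$, we have $\zeta_e=(G(d)G(d'))^{1/2}\, \wt{g} \otimes \wt{h}$. In particular, $\zeta_e$ is spread.

Let $(x,y)$ be non-degenerate, and suppose that $xy=A+B$ with $\rk A=d$ and $\rk B=d'$. Since the ranks add, we have $\im A \subset \im x$ and $\ker A \supset \ker y$. So $A=xey$ for a unique $e \in \End(E)$. As $\rk e+\rk(1-e)=\dim E$, this $e$ is idempotent. Conversely, every idempotent of rank $d$ gives such a decomposition of $xy$. Hence the lift of $g \star h$ is the restriction of $G(d+d')^{-1/2} \sum_e \zeta_e$ to the non-degenerate pairs. By Lemma~\ref{lem:spread}, it follows that $g \star h$ is diffuse, and that
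\begin{equation} \label{eq:pairs}
\|g \star h\|_2^2 = \frac{1}{G(d+d')} \sum_{e,e'} \langle \zeta_e,\zeta_{e'} \rangle + o(1).
\end{equation}
By Proposition~\ref{prop:mixing}, the vector $\wt{g}$ is mixing. Proposition~\ref{prop:key} thus shows that the terms in which $e$ and $e'$ do not commute tend to~0.

Suppose now that $e$ and $e'$ commute. Then $E=E_{11} \oplus E_{12} \oplus E_{21} \oplus E_{22}$, where the summands are the images of $ee'$, $e(1-e')$, $(1-e)e'$ and $(1-e)(1-e')$. The spaces $E_{12}$ and $E_{21}$ have the same dimension, and we identify them. Write $[m]=xy$ for a pair $m=(x,y)$. Summing over $m_{ij} \in M(E_{ij})$, we have
\begin{align*}
\langle \zeta_e,\zeta_{e'} \rangle
&= \sum \wh{g}([m_{11}]+[m_{12}])\, \wh{h}([m_{21}]+[m_{22}])\, \ol{\wh{g}([m_{11}]+[m_{21}])\, \wh{h}([m_{12}]+[m_{22}])} \\
&= \sum_{m_{11},m_{22}} \Big| \sum_{m \in M(E_{12})} \wh{g}([m_{11}]+[m])\, \ol{\wh{h}([m]+[m_{22}])} \Big|^2.
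\end{align*}
All of these terms are therefore non-negative. We retain two disjoint families of them.
\begin{itemize}
\item The pairs with $e=e'$. There are $G(d+d')/(G(d)G(d'))$ of these, and each term equals $G(d)G(d') \|g\|_2^2 \|h\|_2^2$.
\item The pairs with $ee'=e'e=0$. There are $G(d+d')/(G(d)^2G(d'-d))$ of these. Here $E_{11}=0$, and the inner sum is $G(d)$ times the complex conjugate of the Fourier coefficient of $\ol{g}h$ at $[m_{22}]$. Summing over non-degenerate $m_{22}$ shows that each term is at least $G(d)^2G(d'-d) \|(\ol{g}h)^{=d'-d}\|_2^2$.
\end{itemize}
Inserting these into \eqref{eq:pairs} gives the inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}} \label{ss:proof-exact}

Suppose that $\Var(f)$ does not tend to~0. Passing to a subsequence, there is $1 \le j \le d$ such that $g=f^{=j}$ has $L^2$ norm bounded away from~0. The function $g$ is real and diffuse, and $\|g\|_{\infty} \le C$ for a constant $C$ by Lemma~\ref{lem:levels}.

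Put $g_k=(g^k)^{=kj}$, so that $g_0=1$ and $g_1=g$. As $g^k-g_k$ has degree less than $kj$, we have $g_{k+1}=g \star g_k$. By Proposition~\ref{prop:product} and induction, $g_k$ is diffuse for all $k \ge 1$. We also have $\|g_k\|_2 \le \|g^k\|_2 \le C^k$. Passing to a further subsequence, we may assume that $N_k=\lim \|g_k\|_2^2$ exists for every $k$. Thus $N_0=1$, $N_1>0$ and $N_k \le C^{2k}$.

Since $g$ is real, for $k \ge 1$ we have
\begin{displaymath}
\|(gg_k)^{=(k-1)j}\|_2\, \|g_{k-1}\|_2 \ge |\langle gg_k,g_{k-1} \rangle| = |\langle g_k,gg_{k-1} \rangle| = \|g_k\|_2^2.
\end{displaymath}
Applying Proposition~\ref{prop:product} with $h=g_k$, we see by induction that every $N_k$ is positive and that
\begin{displaymath}
\frac{N_{k+1}}{N_k} \ge N_1 + \frac{N_k}{N_{k-1}}.
\end{displaymath}
Therefore $N_k/N_{k-1} \ge kN_1$, and so $N_k \ge k!\,N_1^k$. For large $k$ this exceeds $C^{2k}$, a contradiction. \qed

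\subsection{Proof of Theorem~\ref{thm:influence}} \label{ss:proof-general}

If the theorem fails for some $q$, $d$ and $\epsilon$, then there is a sequence of functions $f \colon \fX \to [-1,1]$ with
\begin{displaymath}
\|f^{>d}\|_2 \to 0, \qquad \Inf(f) \to 0, \qquad \Var(f) \ge \epsilon.
\end{displaymath}
We will show that for every $\tau>0$ there is a real function of degree at most $d$, on some space of matrices, with sup norm at most~2, variance at least $\epsilon/2$, and all influences at most $\tau$. Letting $\tau \to 0$ then contradicts Theorem~\ref{thm:exact}.

Let $1 \le r_0<r$ be integers. Choose $X \in \fX$, $\lambda \colon V \to \bF^r$ and $w \colon \bF^r \to W$ uniformly and independently. Let $\lambda_0 \colon V \to \bF^{r_0}$ consist of the first $r_0$ coordinates of $\lambda$. For a function $u$ on $\fX$, define a random function $u^{\flat}$ of an $r \times r$ matrix $Y$ by $u^{\flat}(Y)=u(X+wY\lambda)$. Thus
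\begin{equation} \label{eq:flat}
u^{\flat} = \sum_A \wh{u}(A) \chi_A(X)\, \chi_{\lambda A w}.
\end{equation}
Call an event \defn{likely} if its probability tends to~1 when we let first $n$, then $r$, and finally $r_0$ tend to infinity. We show that the function $(f^{\flat})^{\le d}$ is likely to have the required properties.

\textit{Step 1: averages.}
For $A \ne 0$, the probability that $\lambda Aw=0$, conditioned on $\lambda_0$, is at most $q^{r_0-r}+q^{-r}$. Suppose that $u$ is determined by $\lambda_0$. By \eqref{eq:flat} and orthogonality of the $\chi_A(X)$, we have
\begin{equation} \label{eq:average}
\bE\big[\, |\wh{u^{\flat}}(0)-\wh{u}(0)|^2 \,\big|\, \lambda_0 \big] \le 2q^{r_0-r} \|u\|_2^2.
\end{equation}
Taking $u=f$ and $u=f^2$, we see that $\Var(f^{\flat}) \ge 3\epsilon/4$ is likely.

\textit{Step 2: degree.}
By \eqref{eq:flat}, the function $(f^{\le d})^{\flat}$ has degree at most $d$. Hence
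\begin{displaymath}
\bE \|(f^{\flat})^{>d}\|_2^2 \le \bE \|(f^{>d})^{\flat}\|_2^2 = \|f^{>d}\|_2^2 \to 0.
\end{displaymath}
For fixed $r$ the domain of $f^{\flat}$ is a fixed finite set, so $\|(f^{\flat})^{>d}\|_{\infty} \to 0$ in probability. It is thus likely that $(f^{\flat})^{\le d}$ has sup norm at most~2 and variance at least $\epsilon/2$.

\textit{Step 3: grouping the directions.}
For non-zero $z \in \bF^{r_0}$, let $f_z$ be the sum of the terms $\wh{f}(A)\chi_A$ with $z \in \im(\lambda_0A)$. For each subspace $Z \subset \bF^{r_0}$, the maps $A$ with $\im(\lambda_0A) \subset Z$ form a subgroup, so the corresponding Fourier projection is an average of translations. By M\"obius inversion over $Z$, it follows that $\|f_z\|_{\infty}$ is bounded in terms of $q$ and $r_0$ alone.

Let $\kappa$ be the sum of $|\wh{f}(A)|^2|\wh{f}(A')|^2$ over those $A$ and $A'$ of rank at most $d$ for which $\im(\lambda_0A) \cap \im(\lambda_0A') \ne 0$. For every $z$ we have $\|f_z\|_2^2 \le \|f^{>d}\|_2^2+\kappa^{1/2}$. The pairs with $\im A \cap \im A' \ne 0$ contribute at most $q^d \Inf(f)$ to $\kappa$. Any other pair contributes only if $\lambda_0$ fails to be injective on $\im A+\im A'$. Therefore
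\begin{displaymath}
\bE\, \kappa \le q^d \Inf(f)+q^{2d-r_0},
\end{displaymath}
and it is likely that $\|f_z\|_2^2 \le \tau/2$ for all $z$. Applying \eqref{eq:average} to each of the $q^{r_0}-1$ functions $|f_z|^2$, it is likely that $\|f_z^{\flat}\|_2^2 \le \tau$ for all $z$.

\textit{Step 4: influences.}
Let $v \in \bF^r$, and suppose that the vector $z$ formed by its first $r_0$ coordinates is non-zero. If $v \in \im(\lambda Aw)$ then $z \in \im(\lambda_0A)$. By \eqref{eq:flat}, we thus have $\Inf_v(f^{\flat})=\Inf_v(f_z^{\flat}) \le \|f_z^{\flat}\|_2^2$. So it is likely that all such $v$ have influence at most $\tau$.

Replacing $\lambda$ by $\gamma\lambda$, for $\gamma \in \GL_r(\bF)$, preserves the distribution of $f^{\flat}$ and transfers the influence of $v$ to $\gamma v$. For any $v \ne 0$ and uniform $\gamma$, the first $r_0$ coordinates of $\gamma v$ are not all zero with probability at least $1/2$. The probability that some column direction has influence greater than $\tau$ is therefore at most twice the probability that one of the directions in the previous paragraph does. By transposition, the same conclusion holds for row directions. Hence $\Inf(f^{\flat}) \le \tau$ is likely. Passing to $(f^{\flat})^{\le d}$ does not increase influences, and the proof is complete. \qed

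\section{Decision trees} \label{s:trees}

\subsection{Proof of Theorem~\ref{thm:tree}}

We use the familiar strategy of repeatedly querying an influential direction, as in \cite{AA}. Let $\tau$ be the constant of Theorem~\ref{thm:influence} for $q$, $d$ and $\epsilon/6$. Put $\delta=\epsilon\tau/24$, and let $D$ be an integer with $D \ge 24d/(\epsilon\tau)$ and $D \ge 1$. Write $u=f^{\le d}$ and $h=f^{>d}$.

We grow a tree from the root. A node $C$ is declared a leaf, with output the mean of $f_C$, if one of the following holds:
\begin{enumerate}[(a)]
\item $\Var(f_C)<\epsilon/6$;
\item $\|h_C\|_2^2>\tau/4$;
\item $C$ has depth $D$.
\end{enumerate}
Suppose that none of these holds. As $u_C$ has degree at most $d$, we have $\|(f_C)^{>d}\|_2^2 \le \|h_C\|_2^2 \le \tau$. By Theorem~\ref{thm:influence}, some direction has influence at least $\tau$ on $f_C$, and we query it. The square root of an influence is a seminorm bounded by the $L^2$ norm, so this direction has influence at least $\tau/4$ on $u_C$.

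Run the tree on a uniformly random input. By Lemma~\ref{lem:query}, each query lowers the conditional expectation of $\rI(u_C)$ by at least $\tau/4$. Since $0 \le \rI(u_C)$ and $\rI(u) \le d$, the expected number of queries is at most $4d/\tau$. We thus reach a leaf of type (c) with probability at most $4d/(\tau D) \le \epsilon/6$. The average of $\|h_C\|_2^2$ over the leaves is $\|h\|_2^2 \le \delta$, so we reach a leaf of type (b) with probability at most $4\delta/\tau=\epsilon/6$.

Let $g$ be the function computed by the tree. Then $\|f-g\|_2^2$ is the average of $\Var(f_C)$ over the leaves. Each of these variances is at most~1, and so $\|f-g\|_2^2 \le \epsilon/2$. If $f$ takes values in $\{0,1\}$, round each output to the nearer of 0 and~1. On a leaf with mean $m$ the error probability is then $\min(m,1-m) \le 2m(1-m)$, so the total error probability is at most $\epsilon$. \qed

\subsection{Exact computation}

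Let $V=W=\bF^n$, with standard basis $e_1,\ldots,e_n$ and dual basis $e_1^*,\ldots,e_n^*$. Let $C_i$ be the set of matrices whose $i$th row is zero and whose $i$th column has a~1 in every off-diagonal position. This is a cell of order two. For $i \ne j$, the cells $C_i$ and $C_j$ prescribe different values for the $(j,i)$ entry, so they are disjoint. The indicator function $f$ of their union is therefore Boolean of degree at most two. As mentioned in \S \ref{ss:motivation}, it is an adaptation of an example from \cite{FLM}.

\begin{proposition} \label{prop:exact}
If a decision tree of depth $D$ computes $f$ exactly, then $Dq^D \ge n$.
\end{proposition}

\begin{proof}
As $f$ is not constant, we have $D \ge 1$. Suppose that $Dq^D<n$. Say that a cell of type $(U,\Phi)$ \defn{sees} $i$ if $e_i \in U$ or $e_i^* \in \Phi$. Each node of the tree sees at most $D$ indices.

We claim that a leaf $C$ which meets $C_i$ must see $i$. Suppose that it does not, and let $(U,\Phi)$ be its type. The function $f$ is identically~1 on $C$, so $C$ is covered by the $C_j$. If $e_j \in U$ and $e_j^* \in \Phi$, then $j \ne i$, and $C$ is contained in $C_j$ or disjoint from it. It must be disjoint, as it meets $C_i$. For any other $j$, the $j$th row or the $j$th column of a random element of $C$ is uniform on an affine space of dimension at least $n-D$, and so $\bP(C_j \mid C) \le q^{D-n}$. Thus $1 \le nq^{D-n} \le n(n-1)2^{-n}$, which is false. This proves the claim.

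A cell of type $(U,\Phi)$ has $q^{(n-\dim U)(n-\dim \Phi)}$ elements. If a node $C$ of this type meets $C_i$ and does not see $i$, then $C \cap C_i$ is a cell of type $(U+\bF e_i,\Phi+\bF e_i^*)$. Comparing cardinalities gives
\begin{displaymath}
\bP(C \mid C_i) = q^{\dim U+\dim \Phi}\, \bP(C) \le q^D\, \bP(C).
\end{displaymath}
Let $B_i$ be the union of the nodes that do not see $i$ but whose children do. These nodes are disjoint, and by the claim they cover $C_i$. Hence $1=\bP(B_i \mid C_i) \le q^D \bP(B_i)$. Every matrix lies in at most $D$ of the sets $B_i$, so summing over $i$ gives $n \le Dq^D$, a contradiction.
\end{proof}

An error smaller than $q^{-n^2}$ forces a Boolean tree to compute $f$ exactly. The depth in Theorem~\ref{thm:tree} must therefore grow as $\epsilon \to 0$, even for Boolean functions of degree two.

\subsection{Quantum queries}

Childs, Hung and Li \cite{CHL} studied quantum algorithms that access a matrix $X$ through the unitary $|v,w\rangle \mapsto |v,w+Xv\rangle$, where $v \in V$ and $w \in W$. We also allow the corresponding unitary for the transpose of $X$. In the usual query model, Aaronson and Ambainis \cite{AA} showed that an influence theorem yields classical simulation on most inputs. The same is true here.

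\begin{corollary} \label{cor:quantum}
Given $q$, $T$ and $\epsilon>0$, there is $D$ with the following property. For all $V$ and $W$, and every quantum algorithm making $T$ queries, there is a decision tree of depth $D$ that computes its acceptance probability to within $\epsilon$ on all but an $\epsilon$ fraction of inputs.
\end{corollary}

\begin{proof}
In the Fourier basis of the answer register, a query is a diagonal matrix whose entries, as functions of $X$, are characters $\psi(\phi Xv)$ of rank at most one. The amplitudes of the final state thus have degree at most $T$, and the acceptance probability is a function $\fX \to [0,1]$ of degree at most $2T$. Apply Theorem~\ref{thm:tree} with error $\epsilon^3$, and then Markov's inequality.
\end{proof}

\subsection{A quantitative problem}

The ultraproduct in Proposition~\ref{prop:mixing} conceals the dependence of our constants on $d$ and $\epsilon$.

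\begin{problem}
Find an explicit value of $\tau$ in Theorem~\ref{thm:influence}.
\end{problem}

When $q=2$, functions of the diagonal entries of $X$ are the same as functions on the cube, with the same degree and the same largest influence. Any bound for $\fX$ therefore includes one for the cube. In particular, for functions of degree at most $d$, a lower bound on $\Inf(f)$ that is polynomial in $\epsilon/d$ would contain the conjecture of \cite{AA}.

\begin{thebibliography}{DFLLV}

\bibitem[AA]{AA} S.~Aaronson, A.~Ambainis. The need for structure in quantum speedups. \textit{Theory Comput.} \textbf{10} (2014), 133--166.

\bibitem[BKS]{BKS} B.~Barak, P.~Kothari, D.~Steurer. Small-set expansion in shortcode graph and the 2-to-2 conjecture. \textit{Proc. ITCS} (2019).

\bibitem[BFM]{BFM} V.~Bergelson, H.~Furstenberg, R.~McCutcheon. IP-sets and polynomial recurrence. \textit{Ergodic Theory Dynam. Systems} \textbf{16} (1996), 963--974.

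\bibitem[BGJ]{BGJ} K.~Bu, W.~Gu, A.~Jaffe. Quantum entropy and central limit theorem. \textit{Proc. Natl. Acad. Sci. USA} \textbf{120} (2023).

\bibitem[CHL]{CHL} A.~Childs, S.-H.~Hung, T.~Li. Quantum query complexity with matrix-vector products. \textit{Proc. ICALP} (2021).

\bibitem[DFLLV]{DFLLV} N.~Dafni, Y.~Filmus, N.~Lifshitz, N.~Lindzey, M.~Vinyals. Complexity measures on the symmetric group and beyond. \textit{Proc. ITCS} (2021).

\bibitem[DDIM]{DDIM} J.~De Beule, J.~D'haeseleer, F.~Ihringer, J.~Mannaert. Degree 2 Boolean functions on Grassmann graphs. \textit{Electron. J. Combin.} \textbf{30} (2023).

\bibitem[DFKO]{DFKO} I.~Dinur, E.~Friedgut, G.~Kindler, R.~O'Donnell. On the Fourier tails of bounded functions over the discrete cube. \textit{Israel J. Math.} \textbf{160} (2007), 389--412.

\bibitem[EKL]{EKL} D.~Ellis, G.~Kindler, N.~Lifshitz. An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games. \textit{Proc. STOC} (2023).

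\bibitem[EvKL]{EvKL} S.~Evra, G.~Kindler, N.~Lifshitz. Polynomial Bogolyubov for special linear groups via tensor rank. Preprint (2024).

\bibitem[FI1]{FI1} Y.~Filmus, F.~Ihringer. Boolean degree 1 functions on some classical association schemes. \textit{J. Combin. Theory Ser. A} \textbf{162} (2019), 241--270.

\bibitem[FI2]{FI2} Y.~Filmus, F.~Ihringer. The structure of low degree Boolean functions on Grassmann graphs. arXiv:2612.11396.

\bibitem[FLM]{FLM} Y.~Filmus, A.~Li, D.~Minzer. An FKN theorem for the binary Grassmann scheme. arXiv:2608.11320.

\bibitem[GNW]{GNW} D.~Gross, S.~Nezami, M.~Walter. Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations. \textit{Comm. Math. Phys.} \textbf{385} (2021), 1325--1393.

\bibitem[Ih]{Ihringer} F.~Ihringer. The classification of Boolean degree 1 functions in high-dimensional finite vector spaces. \textit{Proc. Amer. Math. Soc.} \textbf{152} (2024).

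\bibitem[KMS]{KMS} S.~Khot, D.~Minzer, M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \textit{Ann. of Math.} \textbf{198} (2023), 1--92.

\bibitem[KS]{KS} G.~Kindler, S.~Safra. Noise-resistant Boolean functions are juntas. Manuscript (2002).

\bibitem[NS]{NS} N.~Nisan, M.~Szegedy. On the degree of Boolean functions as real polynomials. \textit{Comput. Complexity} \textbf{4} (1994), 301--313.

\bibitem[Re]{Reznick} B.~Reznick. An inequality for products of polynomials. \textit{Proc. Amer. Math. Soc.} \textbf{117} (1993), 1063--1073.

\bibitem[SWYZ]{SWYZ} X.~Sun, D.~Woodruff, G.~Yang, J.~Zhang. Querying a matrix through matrix-vector products. \textit{Proc. ICALP} (2019).

\end{thebibliography}

\end{document}
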